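# The blocks of centraliser algebras of symmetric groups and the Ellers–Murray conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellers and Murray conjectured that the $p$-blocks of the centraliser of $S_l$ in the group algebra of $S_n$ are classified by pairs of $p$-cores. We determine these blocks for all $l$, $n$ and $p$ by an explicit combinatorial recursion. We deduce that the conjecture is true for $p=2,3$ and false for every $p\ge5$. In every characteristic it becomes true in the large-$n$ limit with the cores and $n-l$ fixed.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and algebraically closed residue field $\mathbb F$ of characteristic $p$. For $l\le n$ put
$$C=(\mathcal OS_n)^{S_l},\qquad m=n-l.$$
Then $\mathbb F\otimes C=(\mathbb FS_n)^{S_l}$, and central idempotents lift uniquely from this algebra to $C$.

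The simple $K\otimes C$-modules are the spaces $V_{\lambda/\mu}=\operatorname{Hom}_{S_l}(S^\mu,S^\lambda)$, indexed by *pairs* of partitions $\mu\subseteq\lambda$ of $l$ and $n$. The blocks of $C$ therefore partition the set of pairs. We also call the parts blocks.

**Conjecture** (Ellers–Murray [EM2]; see [FP]). *Two pairs $(\mu,\lambda)$ and $(\mu',\lambda')$ lie in the same block if and only if $\mu,\mu'$ have the same $p$-core and $\lambda,\lambda'$ have the same $p$-core.*

For $l=0$ or $l=n$ this is Nakayama's conjecture, proved by Brauer and Robinson. Their theorem also gives the "only if" part in general.

**Previous results.** Ellers and Murray proved the conjecture for $m\le3$ [EM1, EM2]. Fayers and Putignano [FP] proved it when no residue occurs twice in $\lambda/\mu$. To my knowledge these are the strongest results so far.

### Notation

Let $Q=\bigoplus_{i\in\mathbb Z/p}\mathbb Z\alpha_i$ be the root lattice of $\widehat{\mathfrak{sl}}_p$. Its standard form is positive semidefinite, with radical spanned by $\delta=\sum\alpha_i$. The *content* of a partition is the sum of $\alpha_{\operatorname{res}(x)}$ over its nodes $x$. Two partitions of the same size have the same content exactly when they have the same $p$-core [JK].

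For $\beta,\beta'\in Q$, the *family* $Z(\beta,\beta')$ is the set of pairs with contents $\beta,\beta'$. Its *difference* is $\alpha=\beta'-\beta$, and its *size* $m$ is the height of $\alpha$. A nonempty family has well-defined inner and outer cores and $p$-weights, and it is a union of blocks. Call a family *connected* if it is empty or a single block. The conjecture says that all families are connected.

Fix a residue $i$. For a partition $\mu$:

- $P(\mu)$ is the set of its addable and removable $i$-nodes;
- $\mu^\circ$ is obtained by deleting all removable $i$-nodes;
- the *excess* of $\mu$ is the number of addable $i$-nodes minus the number of removable ones.

If $\mu$ has content $\beta$, its excess is $\delta_{i0}-(\beta,\alpha_i)$. We use this formula to define the excess of any $\beta\in Q$.

The *skeleton* of $(\mu,\lambda)$ is $(\mu^\circ,\lambda^\circ)$. We write $\overline X$ for the set of skeleta of a set $X$ of pairs.

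If $\beta,\beta'$ are fixed modulo $\mathbb Z\alpha_i$, they are determined by their excesses $a,b$. We then write $Z[a,b]$ for the family. Note that $a-b=(\alpha,\alpha_i)$, and that the size is $(a-b)/2$ plus a constant.

For $a\ge b$ put $A=\max(|a|,|b|)$ and $B=\min(|a|,|b|)$. Define the *children* of $Z=Z[a,b]$ by
$$(Z_1,Z_2)=\begin{cases}\big(Z[A,B+2],\ Z[-A,-B]\big)&\text{if }a+b\ge0\quad\text{(type I)},\\ \big(Z[-B-2,-A],\ Z[B,A]\big)&\text{if }a+b<0\quad\text{(type II)}.\end{cases}$$
If $a>b$, both children have smaller size than $Z$.

### New results

**Theorem A.** *Let $Z$ be a nonempty family.*

1. *If its two cores are equal, then $Z$ is a single block.*
2. *Otherwise there is a residue $i$ with $a>b$. For any such $i$ we have $\overline Z=\overline{Z_1}\cup\overline{Z_2}$. Let $\approx$ be the finest equivalence relation on $\overline Z$ for which $\overline X$ lies in one class whenever $X$ is a block in $Z_1$ or $Z_2$. Two pairs of $Z$ lie in the same block if and only if their skeleta are $\approx$-equivalent.*

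This determines all blocks by a recursion of depth at most $n-l$.

**Theorem B.** *The Ellers–Murray conjecture holds for all $l,n$ if $p\le3$. For each prime $p\ge5$ there are families containing arbitrarily many blocks.*

**Theorem C.** *Let $p$ be any prime, and let $\beta'-\beta$ have nonnegative coefficients. Then $Z(\beta+N\delta,\beta'+N\delta)$ is a single block for all large $N$.*

**Example.** This counterexample can be checked independently of the rest of the paper. Take $p=5$, $l=11$, $n=18$ and the $5$-core $\lambda=(8,4,2,1^4)$. The block of $S_{11}$ with core $(3,3)$ has Brauer tree
$$(8,3)\;-\;(7,4)\;-\;(3^3,1^2)\;-\;(3^2,2,1^3)\;-\;(3^2,1^5).$$
All these partitions except the middle one are contained in $\lambda$. Restrict the projective lattice affording $S^\lambda$ to this block. The result is a sum of copies of the indecomposable projectives for the two end edges, and both occur. There are no nonzero maps between these two projectives. So the endomorphism ring, which is the summand of $C$ belonging to this family, has two blocks.

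The subalgebra generated by the centres of $\mathbb FS_l$ and $\mathbb FS_n$ has one local summand for each nonempty family. Hence, for $p\ge5$, it is in general smaller than the centre of $(\mathbb FS_n)^{S_l}$; compare [DEM].

### Method

Devyatkova and Olshanski [DO], building on [MO], study these centralisers over $\mathbb C$ using the filtration by moved points. They show that the large-$n$ limit is a centre tensored with a version of the degenerate affine Hecke algebra.

We use this idea integrally and at finite level. Once a central character is fixed, the simple $C$-modules are simple modules for a Hecke algebra that depends only on $m$. This shows that the block of a pair in a given family depends only on its skeleton. Skeleta then let us compare centralisers with different $l$ and $n$, through the $\mathfrak{sl}_2$-relations of Chuang and Rouquier [CR]. This comparison is modelled on the reflection arguments of [Sc, CR].

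## 2. Blocks depend only on skeleta

Let $L_j=\sum_{a<j}(a,j)$ be the Jucys–Murphy elements. The next lemma is due to Olshanski in characteristic $0$; for the integral form see also [Cr].

**Lemma 1.** *The algebra $C$ is generated by the centre of $\mathcal OS_l$, the permutations of $\{l+1,\dots,n\}$, and $L_{l+1},\dots,L_n$.*

*Proof.* The subalgebra they generate contains $u_j=\sum_{a\le l}(a,j)$ for $j>l$. Define the degree of $g\in S_n$ to be the number of points $\le l$ that it moves. The $S_l$-conjugacy orbit of $g$ is determined by three data:

- the type $\rho$ of its nontrivial cycles lying inside $\{1,\dots,l\}$;
- the permutation $\bar g$ obtained by deleting all points $\le l$ from its cycles;
- for each $j>l$, the number $c_j$ of consecutive points $\le l$ following $j$ in its cycle.

Let $\kappa_\rho$ be the corresponding class sum of $S_l$, and expand $\kappa_\rho\,\bar g\prod_j u_j^{c_j}$. The terms whose letters $\le l$ are all distinct give each element of the orbit once. All other terms have smaller degree. By induction on the degree, the subalgebra contains every orbit sum. ∎

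Let $\mathcal H_m$ be the degenerate affine Hecke algebra over $\mathbb F$. It acts on $\mathbb F\otimes C$-modules through the last two sets of generators. For a finite-dimensional module $V$ with integral eigenvalues, the formal character $\operatorname{ch}V$ assigns to each word $\mathbf j\in(\mathbb Z/p)^m$ the dimension of the corresponding generalised eigenspace of the polynomial generators. For a reduction of $V_{\lambda/\mu}$, it counts standard tableaux of shape $\lambda/\mu$ with residue sequence $\mathbf j$.

We use three standard facts [Kl, Chapters 5 and 9].

- **(H1)** The characters of the simple modules are linearly independent.
- **(H2)** Let $D$ be simple, and let $q$ be maximal such that a word of $D$ ends in $i^q$. Keeping only those words and deleting this suffix gives $q!\operatorname{ch}D'$ for a simple module $D'$. The pair $(q,D')$ determines $D$. The same holds for prefixes.
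- **(H3)** Characters satisfy the Serre relations. That is, $f_{j_m}\cdots f_{j_1}\mapsto\operatorname{ch}V(\mathbf j)$ defines a linear functional on $U^-(\widehat{\mathfrak{sl}}_p)$.

The centre of $\mathcal OS_l$ is central in $C$, and it acts by one character on all simple modules belonging to a given family. By Lemma 1 these modules remain simple and pairwise non-isomorphic over $\mathcal H_m$. This proves:

**Lemma 2.** *Two pairs in the same family lie in the same block if the reductions of their modules have a common $\mathcal H_m$-composition factor.* ∎

Adding or removing an $i$-node does not change $P(\mu)$. So the partitions with a given $\mu^\circ$ are the $\mu^\circ\cup X$ with $X\subseteq P(\mu)$, and the excess is $|P(\mu)|-2|X|$.

Removing all removable $i$-nodes preserves inclusion, and so does adding all addable ones. Hence, for a skeleton $\mu^\circ\subseteq\lambda^\circ$ and $T=P(\mu)\cap P(\lambda)$,
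$$\mu^\circ\cup X\subseteq\lambda^\circ\cup Y\iff X\cap T\subseteq Y .$$
Put $\Delta=|P(\mu)\,\triangle\,P(\lambda)|$. Subsets $X,Y$ of prescribed admissible sizes can satisfy this condition exactly when $|X|-|P(\mu)\setminus T|\le|Y|$. Thus, for $a\equiv|P(\mu)|$ and $b\equiv|P(\lambda)|$ modulo $2$, the skeleton is *realised* by a pair with excesses $(a,b)$ if and only if
$$|P(\mu)|\ge|a|,\qquad|P(\lambda)|\ge|b|,\qquad\Delta\ge b-a.\tag{1}$$
Note that $\Delta\equiv a-b\pmod2$.

**Lemma 3.** *Two pairs in the same family with the same skeleton lie in the same block.*

*Proof.* Three operations on $(X,Y)$ preserve the block.

First, we may change $Y$ while fixing $X$. The longest suffix $i^q$ has $q=|Y|-|X\cap T|$. Deleting it leaves $q!$ times the character of $(\lambda^\circ\cup(X\cap T))/\mu$, which does not depend on $Y$. By (H1) and (H2) the two modules share a composition factor, and Lemma 2 applies.

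Second, we may change $X$ while fixing $Y$, by the same argument with prefixes.

Third, we may apply a permutation of $T$ to both $X$ and $Y$. A node of $T$ lying in $\lambda/\mu$ is addable for $\mu$ and removable from $\lambda$, so it is isolated in $\lambda/\mu$. The character is therefore unchanged.

Now order all nodes. Shrink $X\cap T$ as far as possible, making $X\setminus T$ an initial segment of $P(\mu)\setminus T$. Then enlarge $Y\cap T$ as far as possible, making $Y\setminus T$ an initial segment of $P(\lambda)\setminus T$. Finally permute $T$ so that $X\cap T\subseteq Y\cap T$ are initial segments of $T$. The result depends only on the skeleton and on $|X|,|Y|$. ∎

## 3. Comparing different centralisers

Let $e_\beta$ be the block idempotent of content $\beta$, or $0$ if there is no such block. To the family $Z(\beta,\beta')$ attach the $(S_n,S_l)$-bimodule
$$M=e_{\beta'}\,\mathcal OS_n\,e_\beta ,$$
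with $M=0$ if the family is empty. We also write $M[a,b]$. The endomorphisms of $M$ are the right multiplications by elements of $\Gamma=e_\beta e_{\beta'}C$.

The *support* of a bimodule lattice $G$ is the set of $(\mu,\lambda)$ such that $S^\lambda\otimes(S^\mu)^*$ occurs in $K\otimes G$. The indecomposable summands of $M$ are the $M\epsilon$ with $\epsilon\in\Gamma$ a primitive idempotent. We have $\epsilon\Gamma\epsilon'\ne0$ exactly when the supports of $M\epsilon$ and $M\epsilon'$ meet. Hence:

**(S)** *The block relation on a family is generated by the relation of lying in the support of a common indecomposable summand of $M$.*

Let $F_j$ and $E_j$ be the bimodules of $j$-induction and $j$-restriction. We write tensor products as products. Then $M$ is the direct sum of the *words* $F_{j_m}\cdots F_{j_1}$ leading from $\beta$ to $\beta'$. Such a word equals $Me(\mathbf j)$, where the idempotent $e(\mathbf j)\in\Gamma$ projects onto the generalised eigenspace of $\mathbf j$.

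Put $E=E_i$ and $F=F_i$. Write $1_c$ for the identity bimodule of a block of excess $c$. We have
$$\begin{gathered}EF_j\cong F_jE\quad(j\neq i),\\ EF1_c\cong FE1_c\oplus1_c^{\oplus c},\qquad FE1_{-c}\cong EF1_{-c}\oplus1_{-c}^{\oplus c}\quad(c\ge0).\end{gathered}\tag{2}$$
The first isomorphism follows from Mackey's formula. The others are [CR, Theorem 5.27 and §7.1] over $\mathbb F$. They lift to $\mathcal O$ because all the terms are summands of permutation bimodules [Be, §3.11].

Write $G\prec H$ if $G$ is a summand of a finite sum of copies of $H$. The usual $\mathfrak{sl}_2$ calculation and the Krull–Schmidt theorem give
$$EF^r1_c\cong F^rE1_c\oplus(F^{r-1}1_c)^{\oplus r(c-r+1)}\qquad(1\le r\le c),$$
and similarly with $E,F$ exchanged and $1_c$ replaced by $1_{-c}$. Therefore
$$F^s1_c\prec E^{r-s}F^r1_c,\qquad E^s1_{-c}\prec F^{r-s}E^r1_{-c}\qquad(0\le s\le r\le c).\tag{3}$$

The next lemma is a form of the known inequality $\varepsilon_i+\varepsilon_i^*\ge(\alpha,\alpha_i)$ in the crystal $B(\infty)$; compare [KS].

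**Lemma 4.** *Let $r,s\ge0$ with $r+s=(\alpha,\alpha_i)+1$. Every indecomposable summand of $M$ is a summand of a word of the form $WF^r$ or $F^sW$.*

*Proof.* We may assume $r,s\ge1$. Let $D$ be the simple $\Gamma$-module corresponding to the summand. The summand divides $Me(\mathbf j)$ whenever $e(\mathbf j)D\ne0$. By (H3), it suffices to show that the degree $\alpha$ part of $U^-$ lies in $U^-f_i^r+f_i^sU^-$.

The quotient $U^-/U^-f_i^r$ is a parabolic Verma module on which the $i$th copy of $\mathfrak{sl}_2$ acts locally finitely. Its degree $\alpha$ part has $\mathfrak{sl}_2$-weight $r-1-(\alpha,\alpha_i)=-s$. So it lies in the image of $f_i^s$. ∎

**Proposition 5.** *Let $Z=Z[a,b]$ with $a\ge b$. Then $\overline Z=\overline{Z_1}\cup\overline{Z_2}$, and the blocks in $Z$ are described by the relation $\approx$ of Theorem A.*

*Proof.* Write $G\preceq H$ if $G$ is a summand of a finite sum of bimodules $UHU'$, where $U,U'$ are products of $E$'s and $F$'s. This relation is transitive.

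Tensoring with $E$ or $F$ changes partitions only by $i$-nodes. Suppose $G\preceq H$ with $G$ indecomposable. By Krull–Schmidt, $\overline{\operatorname{supp}G}\subseteq\overline{\operatorname{supp}H_0}$ for some indecomposable summand $H_0$ of $H$.

Let $M_1,M_2$ be the bimodules of the children. By (S) and Lemma 3, it suffices to prove
$$M\preceq M_1\oplus M_2\preceq M.$$

In type I we have $M=M[A,\pm B]$. We prove
$$M[A,B]\preceq M[A,-B]\preceq M[A,B+2]\oplus M[-A,-B]\preceq M[A,B].\tag{4}$$

For the first relation, (3) gives $M[A,B]\prec E^BF^BM[A,B]\prec E^BM[A,-B]$.

For the second, Lemma 4 gives $M[A,-B]\prec F^{B+1}M[A,B+2]\oplus M[-A,-B]F^A$.

For the third, we have $M[A,B+2]\prec EFM[A,B+2]\prec EM[A,B]$. Now let $W$ be a word in $M[-A,-B]$. By (3), $W\prec F^BE^BW$. Using (2), move the $E$'s to the right. This shows that $E^BW$ is a summand of a sum of terms $W'E^s1_{-A}$, where $W'$ is a word in the $F_j$ and $s\le B\le A$. By (3),
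$$W'E^s1_{-A}\prec(W'F^{A-s})E^A1_{-A}.$$
The word $W'F^{A-s}$ is a summand of $M[A,B]$. Hence $W\prec F^BM[A,B]E^A$, which proves (4).

Finally, (2) and Lemma 4 are invariant under reversing all products and negating all excesses. This replaces $M[a,b]$ by $M[-b,-a]$, and turns the argument above into a proof for type II. ∎

By (1), $\overline{Z_2}$ consists of the skeleta in $\overline Z$ with $\Delta\ge A-B$. By parity, $\overline{Z_2}=\overline Z$ if $A-B\le1$. We obtain:

**Corollary 6.** *Let $a\ge b$. Then $Z$ is connected in each of the following cases:*

1. *$A-B\le1$ and $Z_2$ is connected;*
2. *both children are connected, and either one of them is empty or $\overline{Z_1}\cap\overline{Z_2}\neq\varnothing$.* ∎

## 4. Proofs of Theorems A and C

We use the abacus [JK]. A partition $\mu$ has beads at the integers $\mu_r-r$, and runner $r$ consists of the positions congruent to $r$ modulo $p$. Adding an $i$-node moves a bead from $c-1$ to $c$, where $c\equiv i$.

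We call the sets $\{c-1,c\}$ with $c\equiv i$ *cells*, and number them consecutively. The elements of $P(\mu)$ correspond to the *single* cells, those containing exactly one bead.

**Proposition 7.** *A family with $(\alpha,\alpha)\le2$ is connected.*

*Proof.* We use induction on $m$ and assume $Z\ne\varnothing$. For $m=0$ this is the Brauer–Robinson theorem.

Suppose $(\alpha,\alpha)=2$. Since $\alpha$ has nonnegative coefficients, some $i$ has $a-b=(\alpha,\alpha_i)\in\{1,2\}$. If $A-B\le1$, then $Z_2$ has difference $\alpha-\alpha_i$, of norm at most $2$, and Corollary 6(1) applies.

Otherwise $A-B=a-b=2$ and $\alpha=\alpha_i+k\delta$ with $k\geq0$. The children have differences $k\delta$ and $k\delta-\alpha_i$, so they are connected. Suppose both are nonempty, so that $k\ge1$. Take an inner partition $\mu$ from $Z_1$. Form $\lambda$ by moving the last bead on runners $i-1,i$ forward by $kp$. Then $(\mu,\lambda)\in Z_1$. The bead lands in an empty cell, so $\Delta>0$, and hence $\Delta\ge2$ by parity. The skeleton therefore lies in $\overline{Z_2}$ too, and Corollary 6(2) applies.

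Now suppose $\alpha=k\delta$ with $k\ge1$. Then $a=b$ for every $i$. If the common core is nonempty, choose $i$ with $a<0$. The family $Z_2=Z[-a,-a]$ has the same difference and a smaller core. By Corollary 6(1) we may therefore assume that the core is empty. Then $a=b\ge0$ for all $i$.

Let $Y_i\subseteq Z$ consist of the pairs for which $\lambda$ has a removable $i$-node outside $\mu$. Their skeleta lie in $\overline{Z[a,a+2]}$. That family has difference $k\delta-\alpha_i$, so it is connected by induction. By Proposition 5, $Y_i$ lies in one block.

The sets $Y_i$ cover $Z$. For $1\le r\le p-1$, the pair $\big((l),(n-r,1^r)\big)$ lies in $Y_{-r}\cap Y_{-r-1}$. So $Z$ is connected. ∎

**Proof of Theorem A.** The cores are equal exactly when $\alpha\in\mathbb Z\delta$, so part 1 follows from Proposition 7. Otherwise $(\alpha,\alpha)>0$, so $(\alpha,\alpha_i)>0$ for some $i$. Part 2 is then Proposition 5. ∎

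**Proof of Theorem C.** Write $\alpha=\sum n_r\alpha_r$. There is a core whose content is congruent to $\beta$ modulo $\delta$. For each $r$, slide $n_r$ of its beads along runner $r-1$ to positions far to the right and far apart. The resulting partition has at least $n_r$ addable $r$-nodes for each $r$. Adding $n_r$ of them for each $r$ gives a pair in the shifted family for some $N$. Adding $p$ to both first rows increases $N$ by one. So the shifted family is nonempty for all large $N$.

We prove connectedness by induction on $m$. By Theorem A we may assume $a>b$ for some $i$. Shifting by $N\delta$ commutes with taking children, so both children are connected for large $N$. By Corollary 6 we may assume that $A-B\ge2$ and that the difference of $Z_2$ has nonnegative coefficients.

Let $Z_3=Z[-A-2,-B-2]$ in type I and $Z_3=Z[B+2,A+2]$ in type II. It has the same difference as $Z_2$, so it is nonempty for large $N$. By (1), $\overline{Z_3}\subseteq\overline{Z_1}\cap\overline{Z_2}$. Corollary 6(2) finishes the proof. ∎

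## 5. The conjecture fails for $p\ge5$

The first assertion of the next lemma goes back to Scopes [Sc].

**Lemma 8.** *Let $\mu$ have excess $a\ge0$, $p$-weight $w$, and a removable $i$-node. Then $w\ge a+1$. If $w>a+1$, some rim $p$-hook can be removed so that the result still has a removable $i$-node.*

*Proof.* It suffices to show that $w=a+1$ if no such hook exists. Let $U$ and $V$ be the sets of cells with a bead on runner $i-1$ and on runner $i$, respectively. Removable $i$-nodes correspond to $V\setminus U$.

A core with $a\ge0$ has $V\subseteq U$, so $\mu$ has a removable hook. Removing a hook deletes at most one element of $V\setminus U$. Hence $V\setminus U=\{k\}$ for some $k$, and the only possible hook removals are $k\to k-1$ in $V$ and $k+1\to k$ in $U$.

We have $k-1\in U$. Otherwise $k-1$ would lie in $V\setminus U$, either already or after the first of these moves. Similarly $k+1\notin V$. So
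$$U=(-\infty,k']\setminus\{k\},\qquad V=(-\infty,k'')\cup\{k\},\qquad k''\le k\le k'.$$
Thus $w=k'-k''$ and $a=k'-k''-1$. ∎

For $J\subseteq\mathbb Z/p$, let $w_J(\mu)$ be the part of the $p$-weight of $\mu$ carried by the runners in $J$.

Consider a nonempty family of size $m$ and inner $p$-weight $w$. Let $t_r$ be the first empty position on runner $r$ in its inner core. Call the family *$J$-separated* if its outer $p$-weight is $0$ and
$$t_s-t_r\ge p(w+2m+1)\qquad\text{for all }r\in J,\ s\notin J.$$

**Lemma 9.** *In a $J$-separated family, $w_J(\mu)$ is constant on each block.*

*Proof.* We use induction on $m$. If the cores are equal, then $w=0$ and there is only one pair. Otherwise apply Theorem A(2).

Among partitions with a given $\mu^\circ$, the $p$-weight plus a quarter of the square of the excess is constant. Passing to a child does not decrease the absolute value of either excess. So every nonempty child has outer $p$-weight $0$ and inner $p$-weight at most $w$. Its size is at most $m-1$.

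Suppose first that $i-1$ and $i$ are both in $J$ or both outside $J$. In passing to a child, the elements of the unordered pair $\{t_{i-1},t_i\}$ move by at most $p+1$, and the other $t_r$ do not move. So the child is $J$-separated. One of $w_J$ and $w_{J^c}$ depends only on $\mu^\circ$, and their sum is constant on each family. The claim follows from Theorem A and induction.

Suppose instead that exactly one of $i-1,i$ lies in $J$. Then $|a|=|t_{i-1}+1-t_i|/p>w$. Apply Lemma 8 to the partition of excess $|a|$ with the same $\mu^\circ$. It shows that $|P(\mu)|=|a|$ for every inner partition $\mu$.

Hence a nonempty child has inner excess $\pm a$. Passing to it either leaves all inner partitions unchanged or swaps runners $i-1$ and $i$ in all of them. Make the same change to $J$. The child is then separated and the statistic is preserved, so Theorem A and induction apply again. ∎

Now let $p\ge5$ and $q\ge1$. Take the core with $t_r=r+pk_r$, where
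$$k_0=-(p-2)N-q,\qquad k_1=-(p-2)N,\qquad k_3=2N+q,$$
and $k_r=2N$ for all other $r$. The $k_r$ sum to $0$, as required.

Form a core $\lambda$ from it by moving the bead at $t_0-p$ to $t_1$ and the bead at $t_2-p$ to $t_3$. For $0\le h\le q$, form $\mu_h$ by instead moving these two beads forward by $hp$ and $(q-h)p$.

Since $\lambda$ arises by moving the same beads further, $\mu_h\subseteq\lambda$. The pairs $(\mu_h,\lambda)$ lie in one family, with $w=q$ and $m=(q+2)p+2$. For large $N$ this family is $\{0,1\}$-separated, and $w_{\{0,1\}}(\mu_h)=h$. By Lemma 9 it contains at least $q+1$ blocks. This proves the second half of Theorem B.

## 6. The conjecture holds for $p\le3$

By Theorem A(1), Corollary 6 and induction on $m$, the first half of Theorem B follows from the next statement.

**Proposition 10.** *Let $p\le3$, $a>b$ and $A-B\ge2$. If both children are nonempty, then $\overline{Z_1}\cap\overline{Z_2}\ne\varnothing$.*

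### 6.1. A flat skeleton

Let $h_\mu(c)$ be the number of beads of $\mu$ in positions $\ge c$. Up to a term independent of $\mu$, this is the number of nodes on diagonal $c$. Thus $\mu\subseteq\lambda$ if and only if $h_\mu\le h_\lambda$.

For $c\equiv i$ we have $h_{\mu^\circ}(c)=\max\big(h_\mu(c+1),\,h_\mu(c-1)-1\big)$. So $\mu^\circ\subseteq\lambda^\circ$ need only be checked at positions $c\not\equiv i$.

A cell $\{c-1,c\}$ gives an element of $T$ exactly when it is single for both partitions and $h_\mu=h_\lambda$ at $c\pm1$. We call such a cell *shared*.

**Lemma 11.** *Let $p\le3$, and let $Z[a,b]$ be any nonempty family, with difference $\sum n_r\alpha_r$. Write $\{j,j'\}=\{i-1,i+1\}$ with $n_j\le n_{j'}$, and put $d=n_{j'}-n_j$. There is a skeleton $\mu\subseteq\lambda$ with the following properties.*

1. *We have $|P(\mu)|\ge|a|$ and $|P(\lambda)|\ge|b|$. Adding $i$-nodes to reach excesses $a,b$ gives partitions with the two cores of $Z[a,b]$.*
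2. *We have $h_\mu(c)=h_\lambda(c)$ for all $c\equiv j$. The number of $j$-nodes of $\lambda$ is at most that of the outer partitions of $Z[a,b]$.*
3. *We have $\Delta=d$. The shared cells form two disjoint, possibly empty, intervals $T_-$ and $T_+$. In $\lambda$, the cell just before $T_-$ is full and the cell just after $T_+$ is empty.*
4. *If $p=3$, runner $i+1$ carries no $p$-weight.*

*Proof.* For $p=2$ the cores are nested staircases and $d=0$. Take $\mu=\lambda=\tau^\circ$, where $\tau$ is the larger core, and put all single cells in $T_-$.

Let $p=3$. Cut $\mathbb Z$ into *rows* $\{j+3k,\,j+3k+1,\,j+3k+2\}$. Suppose the inner core fills runner $r$ in the rows $k<x_r$, and the outer core fills it in the rows $k<y_r$. The triples $x$ and $y$ have the same sum $\sigma$. The height of the inner core at $j+3k$ is
$$\Phi_x(k)=\sum_r\max(x_r-k,0)=\max\big(0,\ \max x-k,\ \sigma-\min x-2k,\ \sigma-3k\big).$$

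Let $z_1$ and $z_3$ be the least and greatest of the six entries, and let $z_2=\sigma-z_1-z_3$. Then $z_1\le z_2\le z_3$, and the formula gives $\Phi_z=\max(\Phi_x,\Phi_y)$. Every outer partition of the family contains both cores, so its height at $j+3k$ is at least $\Phi_z(k)$.

We give both $\mu$ and $\lambda$ exactly these heights. Thus row $k$ contains $3$, $2$, $1$ or $0$ beads according as $k<z_1$, $z_1\le k<z_2$, $z_2\le k<z_3$ or $k\ge z_3$.

Fill runner $i+1$ in the rows $k<u$, where $u=x_{i+1}$ for $\mu$ and $u=y_{i+1}$ for $\lambda$. Put the remaining beads of each row in its cell, as far left as possible. This can be done since $z_1\le u\le z_3$. Properties 2 and 4 hold.

We have $y_{i+1}-x_{i+1}=n_{i+1}-n_{i-1}$. If $j=i-1$, then runner $i+1$ is last in each row and is at least as long in $\lambda$ as in $\mu$. If $j=i+1$, it is first in each row and is at most as long in $\lambda$. In both cases $h_\mu\le h_\lambda$ at positions congruent to $j'$. Hence $\mu\subseteq\lambda$.

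The single cells lie in the rows
$$[z_1,\min(u,z_2))\ \cup\ [\max(u,z_2),z_3).$$
For $\mu$, their number is $2z_3-x_{i-1}-x_i$ if $u\le z_2$, and $x_{i-1}+x_i-2z_1$ if $u\ge z_2$. In both cases it is at least $|x_{i-1}-x_i|=|a|$ and has the same parity. The same argument applies to $\lambda$. The excess and the length of runner $i+1$ determine the core, so property 1 follows.

In each of the $d$ rows between $x_{i+1}$ and $y_{i+1}$, exactly one of $\mu,\lambda$ has a single cell. All other rows agree. This gives property 3, with $T_-$ starting at row $z_1$ and $T_+$ ending at row $z_3-1$. ∎

### 6.2. Proof of Proposition 10

Call a pair $(\mu,\lambda)$ *good* if it has the two cores of $Z_2$ and satisfies
$$|P(\lambda)|\ge B+2\ \text{ in type I},\qquad|P(\mu)|\ge B+2\ \text{ in type II}.$$
In type I the inequality says that $\lambda$ has an addable $i$-node. In type II it says that $\mu$ has a removable $i$-node. By (1), it suffices to find a good pair in $Z_2$.

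**Reduction.** *It suffices to find a good pair and a residue $r$ such that the numbers of $r$-nodes in $\lambda$ and in $\lambda/\mu$ are at most the corresponding numbers for $Z_2$.*

Adding $p$ to the first row never decreases $|P|$. Indeed, if the last bead lies in a cell, it moves to a previously empty cell. So we can add $p$ to both first rows until $\lambda$ has the required $p$-weight, and the pair stays good.

The $p$-weight of $\mu$ is then at least the required value $w$. Remove rim hooks from $\mu$ until it equals $w$. In type I this does not affect goodness. In type II, the skeleton of any pair of $Z_1$ yields a partition with the inner content of $Z_2$ and a removable $i$-node. By Lemma 8, $w\ge B+1$, and the hooks can be chosen to preserve goodness. This proves the reduction.

The families $Z,Z_1,Z_2$ have the same numbers of nodes of each residue other than $i$. Let $\sum n_r\alpha_r$ be the difference of $Z_2$, and define $j,j',d$ as in Lemma 11. Put $q=n_j-n_i$. Since $2n_i-n_j-n_{j'}=B-A$ and $n_i\ge0$, we have
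$$d+2q=A-B,\qquad q\le n_j.\tag{5}$$

**Case 1: $q\le0$.** Apply Lemma 11 to $Z_1$. The resulting skeleton has $\Delta=d\ge A-B$. By (1) it can be realised with the excesses of $Z_2$, and this pair is good. The reduction applies with $r=j$.

**Case 2: $q>0$, type I.** Here $n_i$ is strictly smaller than the other coefficients. Apply Lemma 11 to $Z_2$ with $i+1$ in place of $i$. The role of $j$ is then played by $i$.

Let $a^*,b^*,d^*$ be the parameters of this application. Then
$$a^*-b^*=2(n_{i+1}-n_i)-d^*\ge-d^*.$$
So (1) realises the skeleton as a pair $(\mu,\lambda)$ with the cores of $Z_2$. It satisfies the numerical conditions of the reduction with $r=i$. We now make it good.

Use rows that begin on runner $i$ and end on runner $i-1$. The heights of $\mu$ and $\lambda$ agree at the start of each row. We may therefore permute rows with equal numbers of beads, simultaneously in $\mu$ and $\lambda$. This preserves inclusion, cores and $p$-weights. By construction, the numbers of beads in successive rows weakly decrease.

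In passing from $\mu$ to $\lambda$, runner $i-1$ gains $n_{i-1}-n_i>0$ beads, and runner $i$ loses $n_{i+1}-n_i>0$ beads. So $\lambda$ has a row $R$ ending in a bead and a row $R'$ beginning with a gap, neither of them full or empty.

- If $R$ has only one bead, make it the last nonempty row.
- Otherwise, if $R'$ has only one gap, make it the first row that is not full.
- Otherwise $p=3$, the row $R$ has two beads, and $R'$ has one. Place $R$ immediately before $R'$.

In each case a row ending in a bead is followed by a row beginning with a gap. So $\lambda$ has an addable $i$-node, and the pair is good.

**Case 3: $q>0$, type II.** Start with the skeleton $(\mu,\lambda)$ given by Lemma 11 for $Z_1$. It has
$$|P(\mu)|\ge B+2,\qquad|P(\lambda)|\ge A,\qquad\Delta=A-B-2q.$$
Let $g$ be the common number of $j$-nodes of $\mu$ and $\lambda$.

We make $q$ moves, each increasing $\Delta$ by $2$ and preserving the two inequalities. By (1), the final skeleton is then realised by a good pair.

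A *lowering* moves a bead of $\mu$ from a cell to the preceding cell. A *raising* moves a bead of $\lambda$ from a cell to the next cell. Within cells, beads are kept to the left. These moves preserve inclusion, and they preserve the cores obtained at given excesses. A lowering removes one $j$-node from $\mu$, and a raising adds one to $\lambda$.

After a move, the two affected cells are not shared, because $h_\mu<h_\lambda$ between them. Hence a move increases $\Delta$ by $2$ provided each affected cell was either shared, or not single in the partition being changed.

Suppose fewer than $q$ moves have been made, so $\Delta\le A-B-2$. Put $s=|P(\mu)\setminus T|$. Then
$$|T|=|P(\lambda)|-\Delta+s\ge B+2+s.\tag{6}$$

If $|P(\mu)|=|T|+s\ge B+4$, then (6) gives $|T|\ge3$. Take the last two cells of $T_-$ or the first two cells of $T_+$. Lower their occupancies in $\mu$ from $(1,1)$ to $(2,0)$. This is a move of the required kind, and it preserves the description of $T_\pm$ in Lemma 11(3). Continue in this way until $q$ moves have been made or $|P(\mu)|=B+2$.

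Suppose we reach $|P(\mu)|=B+2$ after fewer than $q$ moves. Then (6) gives $s=0$, and so $\Delta=|P(\lambda)|-B-2\ge A-B-2$. Thus exactly $q-1$ moves have been made, and every single cell of $\mu$ is shared. There are two possibilities for the last move.

*(a) The cell occupancies of $\mu$ are not weakly decreasing.* Apply a lowering $(0,1)\to(1,0)$, $(1,2)\to(2,1)$ or $(0,2)\to(1,1)$. It increases $\Delta$ by $2$ and does not decrease $|P(\mu)|$.

*(b) They are weakly decreasing.* Adding all addable $i$-nodes to $\mu$ then gives a core, which is the inner core of $Z_1$. It has $g-q+1$ nodes of residue $j$. By (5), the outer partitions of $Z_2$ have at least $g-q+1+n_j\ge g+1$ such nodes.

Since $T\ne\varnothing$, we can apply a raising $(2,1)\to(1,2)$ at the left end of $T_-$, or $(1,0)\to(0,1)$ at the right end of $T_+$. It increases $\Delta$ by $2$ and preserves $|P(\lambda)|$.

In every case the resulting good pair has $q\le n_j$ nodes of residue $j$ in $\lambda/\mu$. The partition $\lambda$ has $g$ such nodes, except in (b), where it has $g+1$. By Lemma 11(2) and the bound in (b), the reduction applies with $r=j$.

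This proves Proposition 10 and completes the proof of Theorem B. ∎
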